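# Effective uniqueness of the measure of maximal entropy for random automorphisms of compact Kähler manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cohen proved that a non-elementary i.i.d. random product of automorphisms of a compact complex surface has a unique measure of maximal fiber entropy. We extend this to compact Kähler manifolds of every dimension and to every invertible ergodic driving system. We assume only a logarithmic moment and that one random dynamical degree exceeds the others. The uniqueness is effective, with a square-root rate, and the measure is exponentially mixing along fibers. In the i.i.d. case it has the K-property, with no exponential moment assumption.

## 1. Introduction

Let $X$ be a compact connected Kähler manifold of dimension $k\ge2$, with Kähler form $\kappa$. Let $\sigma$ be an invertible ergodic measure-preserving map of a standard probability space $(\Omega,\mathbb P)$, and let $\omega\mapsto f_\omega\in\operatorname{Aut}(X)$ be measurable. We assume throughout that
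$$\int\log L(f_\omega)\,d\mathbb P<\infty,\qquad\text{where } L(g)=\max\{2,\|Dg\|_\infty,\|Dg^{-1}\|_\infty\}.$$
Put $F(\omega,x)=(\sigma\omega,f_\omega x)$. For $n\in\mathbb Z$ write $F^n(\omega,x)=(\sigma^n\omega,f^n_\omega x)$ and $\kappa_n=(f^n_\omega)^*\kappa$.

Let $\mathcal M$ be the set of $F$-invariant probability measures with marginal $\mathbb P$. Each $\nu\in\mathcal M$ has fiber measures $\nu_\omega$ and a fiber entropy $h(\nu)$, which is its entropy relative to $\Omega$. Define
$$\deg_q(g)=\int_Xg^*\kappa^q\wedge\kappa^{k-q},\qquad \lambda_q=\lim_{n\to\infty}\frac1n\log\deg_q(f^n_\omega).$$
These limits exist and are constant almost surely. We have $\lambda_0=\lambda_k=0$, and $q\mapsto\lambda_q$ is concave by the Khovanskii–Teissier inequalities. Our hypothesis is:

**(H)** The function $q\mapsto\lambda_q$ attains its maximum at a single index $p$.

Under (H), put
$$s=k-p,\qquad \lambda=\lambda_p,\qquad \lambda'=\max_{q\ne p}\lambda_q\ge0,\qquad \gamma=\lambda-\lambda'>0.$$

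### Previous results

*Random maps.* The best result I know is due to Cohen [Co], who builds on the limit currents of Cantat–Dujardin [CD] and the method of Bedford–Lyubich–Smillie [BLS]. He assumes that $k=2$ and that the $f_{\sigma^n\omega}$ are i.i.d. and generate a non-elementary group. He proves that there is a unique measure of maximal fiber entropy, of entropy $\lambda_1$. He proves that it is mixing under an additional exponential moment condition.

*A single map.* Uniqueness on projective surfaces is due to Cantat [Ca]. De Thélin–Dinh [DD] proved it in all dimensions when the action on cohomology is *simple*, meaning that there is only one eigenvalue of maximal modulus and it has multiplicity one. Exponential mixing is known under the same assumption [DS2, BD].

Under (H) alone, Luo–Zhou [LZ] recently proved that there are finitely many ergodic measures of maximal entropy. They obtain uniqueness and the Bernoulli property given a sharp upper bound for the number of periodic points. Their results also cover adapted measures of meromorphic maps.

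### New results

A measurable function $K:\Omega\to[1,\infty)$ is *tempered* if $\log K(\sigma^n\omega)=o(|n|)$ almost surely. Let $\|\cdot\|_{-2}$ be the norm on measures dual to the $C^2$ norm.

**Theorem A.** *Assume (H).*

1. *For almost every $\omega$ the weak limit*
$$m_\omega=\lim_{a\to\infty}\lim_{b\to\infty}\frac{\kappa_{-a}^{\,s}\wedge\kappa_b^{\,p}}{\int\kappa_{-a}^{\,s}\wedge\kappa_b^{\,p}}$$
*exists. These measures define $m\in\mathcal M$ with $h(m)=\lambda$. Every other $\nu\in\mathcal M$ has $h(\nu)<\lambda$.*

2. *For every $\varepsilon>0$ there are a set $\Omega_0$ with $\mathbb P(\Omega_0)>1-\varepsilon$ and a constant $C_\varepsilon$ such that, for all $\nu\in\mathcal M$,*
$$\int_{\Omega_0}\|\nu_\omega-m_\omega\|_{-2}\,d\mathbb P\le C_\varepsilon\sqrt{\lambda-h(\nu)}.$$

3. *For every $\eta<\gamma/2$ there is a tempered $K$ such that, almost surely, for all $n\ge0$ and $\varphi,\psi\in C^2(X)$,*
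$$\big|m_\omega(\psi\cdot\varphi\circ f^n_\omega)-m_\omega(\psi)\,m_{\sigma^n\omega}(\varphi)\big|\le K(\omega)e^{-\eta n}\|\varphi\|_{C^2}\|\psi\|_{C^2}.$$

4. *The system $(F,m)$ is ergodic, and it is mixing if $\sigma$ is. Every factor strictly containing $\Omega$ has positive entropy relative to $\Omega$. In particular, $(F,m)$ is a K-system if $\sigma$ is.*

On surfaces, (H) says only that $\lambda_1>0$. So part 1 contains Cohen's theorem and removes both independence and non-elementarity. Part 4 removes his exponential moment condition and strengthens mixing to the K-property. Parts 2 and 3 have no counterpart in [Co]. When $\Omega$ is a point, Theorem A gives effective uniqueness with neither the simplicity assumption of [DD] nor the periodic point assumption of [LZ].

Hypothesis (H) cannot be dropped. The product of a system as above with the identity of a curve has infinitely many measures of maximal fiber entropy.

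No simplicity assumption is needed because of the following inequality, which is uniform on $\operatorname{Aut}(X)$.

**Theorem B.** *Fix norms on cohomology. There is a constant $C$ such that, for all $g\in\operatorname{Aut}(X)$ and $1\le p\le k-1$, the operator $g^*$ on $H^{p,p}(X,\mathbb R)$ is within distance $C\sqrt{\deg_{p-1}(g)\deg_{p+1}(g)}$ of an operator of rank one.*

For the iterates of one map, degree growth at an index of strict concavity is studied by Hu–Jiang [HJ] and Hu [Hu]. I claim no priority for the cohomological consequences of Theorem B in that case.

The proof of Theorem A uses no Pesin theory and no laminar currents. We insert a weight in Gromov's volume bound for entropy [Gr], and show that the pressure of a centered potential $\tau\varphi$ is at most $\lambda+O(\tau^2)$. The passage from a pressure estimate to effective uniqueness is familiar in symbolic dynamics; see Rühr–Sarig [RS].

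### Conventions

We put $dd^c=i\partial\bar\partial$. Forms and functions are real and smooth unless stated otherwise. Positivity of forms means strong positivity, so products of positive forms are positive, and every $(q,q)$-form $U$ satisfies $\pm U\le C\|U\|_\infty\kappa^q$. Constants $C$ depend only on $X$, $\kappa$ and fixed choices on $X$.

We choose the $C^2$ norm so that it dominates the sup norm and the Lipschitz constant, $\|1\|_{C^2}=1$, and $\pm dd^cv\le\|v\|_{C^2}\kappa$.

For quantities depending on $\omega$, on an integer $n\ge0$ and on other data, we write
$$a\preceq b$$
if for every $\varepsilon>0$ there is a tempered $K$, independent of $n$ and of the other data, such that $a\le K(\omega)e^{\varepsilon n}b$.

If $K$ is tempered, so is $\sup_{j\in\mathbb Z}e^{-\varepsilon|j|}K\circ\sigma^j$. Hence $\preceq$ absorbs powers of $n$ and values of tempered functions at $\sigma^j\omega$ with $|j|=O(n)$. In particular, the base point of such an estimate may be shifted by $O(n)$. We discard invariant null sets without comment.

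## 2. The action on cohomology

The first lemma is the reverse Khovanskii–Teissier inequality with its optimal constant. The proof is that of Popovici and Lehmann–Xiao [Po, LX].

**Lemma 1.** *Let $p+s=k$. Let $\Psi,\Phi$ be closed positive forms of bidegrees $(s,s)$ and $(p,p)$, with $\Psi\wedge\Phi>0$ everywhere. For every Kähler form $\theta$,*
$$\int\theta^k\int\Psi\wedge\Phi\le\binom kp\int\Psi\wedge\theta^p\int\Phi\wedge\theta^s.$$

*Proof.* Regard top-degree forms as densities. At each point,
$$(\theta^k)(\Psi\wedge\Phi)\le\tbinom kp(\Psi\wedge\theta^p)(\Phi\wedge\theta^s).$$
Indeed, by bilinearity we may assume that $\Psi=\bigwedge i\psi_j\wedge\bar\psi_j$ and $\Phi=\bigwedge i\phi_j\wedge\bar\phi_j$, where each of the two families of $(1,0)$-covectors is orthonormal. Relative to $\theta^k/k!$, the four densities are then $k!$, $|\det(\psi,\phi)|^2\le1$, $p!$ and $s!$.

The integrals in the lemma depend only on the class of $\theta$. By Yau's theorem [Y], we may therefore assume that $\theta^k$ is a constant multiple of $\Psi\wedge\Phi$. Take square roots in the pointwise inequality, integrate, and apply Cauchy–Schwarz. ∎

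**Proof of Theorem B.** Put $s=k-p$, $d_j=\deg_j(g)$, $E=\sqrt{d_{p-1}d_{p+1}}$ and $t=\sqrt{d_{p-1}/d_{p+1}}$. The sequence $t^{j-p}d_j$ is log-concave and equals $E$ at $j=p\pm1$. So it is at most $E$ for all $j\ne p$, and $E\le d_p$.

For closed forms $\Psi,\Phi$ define
$$a(\Psi)=\int\Psi\wedge g^*\kappa^p,\qquad b(\Phi)=\int\kappa^s\wedge g^*\Phi,\qquad Q(\Psi,\Phi)=\int\Psi\wedge g^*\Phi-\frac{a(\Psi)b(\Phi)}{d_p}.$$
Suppose that $\frac12\kappa^s\le\Psi\le2\kappa^s$ and $\frac12\kappa^p\le\Phi\le2\kappa^p$. For $\theta=\kappa+tg^*\kappa$, expanding the powers gives
$$\int\theta^k\ge\tbinom kpt^pd_p,\qquad \int\Psi\wedge\theta^p\le t^p\big(a(\Psi)+CE\big),\qquad\int g^*\Phi\wedge\theta^s\le b(\Phi)+CE.$$
Since $a(\Psi),b(\Phi)\le2d_p$, Lemma 1 applied to $\Psi$ and $g^*\Phi$ yields $Q(\Psi,\Phi)\le CE$.

The bilinear form $Q$ vanishes when $\Psi=\kappa^s$ or $\Phi=\kappa^p$. Hence, for all harmonic $\Psi_0,\Phi_0$ in fixed small balls around $0$,
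$$\pm Q(\Psi_0,\Phi_0)=Q(\kappa^s\pm\Psi_0,\kappa^p+\Phi_0)\le CE.$$
The theorem follows by Poincaré duality. ∎

From now on assume (H). Let $\mathcal H^q$ be the space of harmonic $(q,q)$-forms, with a norm $|\cdot|$, and let $H$ be the harmonic projection. Put $A^n_\omega c=H((f^n_\omega)^*c)$. Since $\pm c\le C|c|\kappa^q$, the norm of $A^n_\omega$ on $\mathcal H^q$ is comparable to $\deg_q(f^n_\omega)$.

We have $A^{n+j}_\omega=A^n_\omega A^j_{\sigma^n\omega}$, so these operators form a log-integrable invertible cocycle over $\sigma^{-1}$. We use Oseledets' theorem in its tempered form [Ar, Ch. 4]. It says that the Oseledets projections have tempered norms, and that $|A^n_\omega c|\preceq e^{n\chi}|c|\preceq|A^n_\omega c|$ for $c$ in the space of exponent $\chi$ over $\sigma^n\omega$.

In particular $\|A^n_\omega\|_{\mathcal H^q}\preceq e^{n\lambda_q}$. Computing in cohomology, starting from the last factor, we obtain
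$$\int\kappa_{i_1}\wedge\dots\wedge\kappa_{i_k}\preceq\exp\sum_{q=1}^{k-1}\lambda_{k-q}(i_{q+1}-i_q)\qquad(0\le i_1\le\dots\le i_k\le2n).\tag{1}$$

By Theorem B, the top exponent $\lambda$ on $\mathcal H^p$ is simple, and all the others are at most $\lambda'$. The other Oseledets spaces span a hyperplane $V_\omega$, and
$$|A^n_\omega c|\preceq e^{n\lambda'}|c|\qquad(c\in V_{\sigma^n\omega}).\tag{2}$$

Let $g_n=f^n_{\sigma^{-n}\omega}$. Since $\deg_p(g_n)$ grows at rate $\lambda$, we have $\kappa^p\notin V_\omega$. Let $\pi_\omega$ be the linear form with kernel $V_\omega$ and $\pi_\omega(\kappa^p)=1$. Then
$$\pi_\omega(c)=\lim_n\ \deg_p(g_n)^{-1}\int g_n^*c\wedge\kappa^s.$$
So $\|\pi_\omega\|\le C$, and $\pi_\omega\circ H\ge0$ on closed positive forms. It follows that
$$D_n(\omega):=\pi_\omega(A^n_\omega\kappa^p)\ge L(f^n_\omega)^{-2p}>0.$$

Let $e_\omega$ be the projection of $\kappa^p$ to the top Oseledets line. Since $\pi_\omega(e_\omega)=1$, we have $C^{-1}\le|e_\omega|\le K(\omega)$ with $K$ tempered. Also $A^n_\omega e_{\sigma^n\omega}=D_n(\omega)e_\omega$. Therefore $D_n$ is a multiplicative cocycle, and
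$$D_n\preceq e^{n\lambda}\preceq D_n,\qquad D_n(\omega)^{-1}A^n_\omega\kappa^p\to e_\omega.\tag{3}$$

## 3. Weighted forms and the Green current

A *weighted form of dimension $q$* is a triple $\mathbf S=(u,R,\alpha)$. Here $u$ is a function, $R$ is a closed positive $(k-q,k-q)$-form, and $\alpha$ is a closed positive $(1,1)$-form with $dd^cu\ge-\alpha$. Its *underlying form* and its *size* are
$$S=e^uR,\qquad\|\mathbf S\|=\int S\wedge(\kappa+\alpha)^q.$$

Automorphisms act on all three entries, and positive scalars act on $R$. For a closed positive $(1,1)$-form $\beta$, put $\mathbf S\wedge\beta=(u,R\wedge\beta,\alpha)$, which has dimension $q-1$. Write $\mathbf S^\flat=\mathbf S\wedge\alpha$. Then
$$\|\mathbf S\wedge\kappa\|+\|\mathbf S^\flat\|=\|\mathbf S\|\le\int S\wedge\kappa^q+q\|\mathbf S^\flat\|.\tag{4}$$

If $\|v\|_{C^2}\le1$, put $e^v\mathbf S=(u+v,R,\alpha+\kappa)$. Its size is at most $C_1\|\mathbf S\|$, where $C_1=2^ke$. Every function $\psi$ can be written as $c(e^v-1)$ with $\|v\|_{C^2}\le1$ and $c=C\|\psi\|_{C^2}$. This gives the following fact.

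**(M)** *The form $\psi S$ is a difference of the underlying forms of two weighted forms of size at most $C\|\psi\|_{C^2}\|\mathbf S\|$.*

**Lemma 2.** *Let $\mathbf S$ have dimension $q\ge1$.*

(a) *If $\Theta$ is a closed $(q-1,q-1)$-form and $\pm U\le\Theta$, then $|\int S\wedge dd^cU|\le2\int S\wedge\alpha\wedge\Theta$.*

(b) *If $\theta,\theta'$ are closed positive $(1,1)$-forms and $\theta\le\theta'+dd^cv$, then $\int S\wedge\theta^q\le\int S\wedge(\theta'+2\|v\|_\infty\alpha)^q$.*

*Proof.* Since $dd^ce^u\ge e^udd^cu$, we have $dd^cS\ge-\alpha\wedge S$. By Stokes' formula,
$$\pm\int S\wedge dd^cU=-\int dd^cS\wedge(\Theta\mp U)\le\int S\wedge\alpha\wedge(\Theta\mp U)\le2\int S\wedge\alpha\wedge\Theta.$$
For (b), replace the factors $\theta$ one at a time, using (a) in dimension one. ∎

The next lemma uses induction on the bidegree, as in [DD].

**Lemma 3.** *Let $\mathbf S$ have dimension $q$.*

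(a) *If $q<p$, then $\|(f^n_\omega)_*\mathbf S\|\preceq e^{n\lambda'}\|\mathbf S\|$.*

(b) *If $q=p$ and $c\in V_{\sigma^n\omega}$, then $|\int S\wedge(f^n_\omega)^*c|\preceq e^{n\lambda'}|c|\,\|\mathbf S\|$.*

*Proof.* Part (a) is trivial for $q=0$. Let $1\le q\le p$, and assume (a) in dimension $q-1$.

Hodge theory inverts $dd^c$ on exact forms by a pseudodifferential operator of order $-2$, which is bounded in the sup norm. For $c\in\mathcal H^q$ put $c_j=A^{n-j}_{\sigma^j\omega}c$. We can then write
$$f_{\sigma^j\omega}^*c_{j+1}=c_j+dd^cU_j,\qquad\|U_j\|_\infty\le CL(f_{\sigma^j\omega})^{2k}|c_{j+1}|.$$
Thus $(f^n_\omega)^*c=c_0+\sum_{j<n}dd^c(f^j_\omega)^*U_j$. Apply Lemma 2(a) with $\Theta$ a multiple of $\kappa_j^{q-1}$. By induction,
$$\int S\wedge\alpha\wedge\kappa_j^{q-1}\le\|(f^j_\omega)_*\mathbf S^\flat\|\preceq e^{j\lambda'}\|\mathbf S\|.$$
Hence
$$\Big|\int S\wedge(f^n_\omega)^*c\Big|\preceq\Big(|c_0|+\sum_{j<n}|c_{j+1}|e^{j\lambda'}\Big)\|\mathbf S\|.$$
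We have $|c_j|\preceq e^{(n-j)\lambda'}|c|$ if $q<p$. By (2), the same holds if $q=p$ and $c\in V_{\sigma^n\omega}$. This proves (b). For (a), take $c=\kappa^q$ and apply (4) to $(f^n_\omega)_*\mathbf S$. ∎

Define
$$T^n_\omega=D_n(\omega)^{-1}\kappa_n^p,\qquad \mathcal L^n=\mathcal L^n_\omega=D_n(\omega)^{-1}(f^n_\omega)_*.$$
The operator $\mathcal L^n$ sends objects over $\omega$ to objects over $\sigma^n\omega$, and $\int\mathcal L^nS\wedge\kappa^p=\int S\wedge T^n_\omega$.

**Proposition 4.** *The forms $T^n_\omega$ converge to a closed positive current $T_\omega$ with $T_\omega(\kappa^s)\ge C^{-1}$ and $T_{\sigma^n\omega}\circ\mathcal L^n=T_\omega$. For $\mathbf S$ of dimension $p$ and $c\in\mathcal H^p$,*
$$\Big|\int\mathcal L^nS\wedge c-\pi_{\sigma^n\omega}(c)\,T_\omega(S)\Big|\preceq e^{-\gamma n}|c|\,\|\mathbf S\|,\tag{5}$$
$$\|\mathcal L^n\mathbf S^\flat\|\preceq e^{-\gamma n}\|\mathbf S\|,\qquad\big|\|\mathcal L^n\mathbf S\|-T_\omega(S)\big|\preceq e^{-\gamma n}\|\mathbf S\|.\tag{6}$$
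*Consequently there is a tempered $K$ with*
$$T_\omega(S)\le\sup_n\|\mathcal L^n\mathbf S\|\le K(\omega)\|\mathbf S\|.\tag{7}$$

*Proof.* Write $T^1_{\sigma^n\omega}-\kappa^p=c+dd^cU$ with $c$ harmonic and $|c|+\|U\|_\infty\preceq1$. The definition of $D_1$ gives $c\in V_{\sigma^n\omega}$. Moreover
$$T^{n+1}_\omega-T^n_\omega=D_n(\omega)^{-1}(f^n_\omega)^*(c+dd^cU).$$
Use Lemma 3(b) for $c$, and Lemmas 2(a) and 3(a) for $dd^cU$. With (3), this gives
$$\Big|\int S\wedge(T^{n+1}_\omega-T^n_\omega)\Big|\preceq e^{-\gamma n}\|\mathbf S\|.$$

By a partition of unity, every test form is a finite sum of forms $\psi R$ with $R$ a product of Kähler forms. So (M) shows that $T^n_\omega$ converges. By (3) the limit has class $e_\omega$, which bounds its mass below. Equivariance follows from the cocycle property of $D_n$.

Summing the last estimate gives (5) for $c=\kappa^p$, and Lemma 3(b) gives (5) for $c\in V_{\sigma^n\omega}$. The general case follows because $\|\pi_{\sigma^n\omega}\|\le C$. Finally, (6) follows from Lemma 3(a), (4) and (5). ∎

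For $j\ge0$ define
$$R^j_\omega=\frac{\kappa_{-j}^s}{T_\omega(\kappa^s_{-j})}=\frac{\mathcal L^j_{\sigma^{-j}\omega}\kappa^s}{T_{\sigma^{-j}\omega}(\kappa^s)},\qquad\mathbf R^j_\omega=(0,R^j_\omega,0),\qquad m^j_\omega=T_\omega\wedge R^j_\omega.$$
The $m^j_\omega$ are probability measures, and they are the inner limits in Theorem A(1). Equivariance and (6) give, with $K$ tempered,
$$\mathcal L^nR^j_\omega=R^{j+n}_{\sigma^n\omega},\qquad\sup_j\|\mathbf R^j_\omega\|\le K(\omega).\tag{8}$$

## 4. Pairing two weighted forms

We show that the pairing of two nearly closed weighted forms is nearly cohomological. This is a weighted analogue of the logarithmic estimate for super-potentials in [DS1].

Let $Y=X\times X$, with product Kähler form $\kappa_Y$ and diagonal $\Delta$. Cover $X$ by finitely many charts $(O_i,z_i)$. Take a partition of unity $\chi_0,\chi_i$ subordinate to $Y\setminus\Delta$ and the sets $O_i\times O_i$, and put
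$$\rho(x,y)=\chi_0+\sum_i\chi_i\,|z_i(x)-z_i(y)|^2.$$
This function is comparable to $\operatorname{dist}(x,y)^2$.

On the blow-up $\widehat Y$ of $\Delta$, the function $\rho$ is locally a smooth positive function times the squared modulus of an equation of the exceptional divisor. So $dd^c\log\rho$ extends smoothly from $Y\setminus\Delta$ to $\widehat Y$. On the fibers over $\Delta$ it restricts to Fubini–Study forms. Hence, for large $B$,
$$\hat\kappa=B\kappa_Y+dd^c\log\rho$$
extends to a Kähler form on $\widehat Y$. Off $\Delta$ we have $\hat\kappa\le C\rho^{-1}\kappa_Y$.

For $0<r\le\frac12$, convexity of $t\mapsto\log(e^t+r^2)$ gives
$$\theta_r:=B\kappa_Y+dd^c\log(\rho+r^2)\ge\frac{\rho}{\rho+r^2}\,\hat\kappa\ge0.\tag{9}$$

Let $\delta_\Delta$ be the harmonic form cohomologous to $[\Delta]$. We use the Green form of Gillet–Soulé [GS, §1.3]; see also [DS1, §2]. It is a $(k-1,k-1)$-form $G=(\log\rho)G_1+G_2$, with $G_1,G_2$ smooth on $\widehat Y$, such that $dd^cG=[\Delta]-\delta_\Delta$ as currents on $Y$. In particular,
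$$\pm G\le C(1+|\log\rho|)\,\hat\kappa^{k-1}.$$

**Lemma 5.** *Let $\mathbf S_i=(u_i,R_i,\alpha_i)$, $i=1,2$, have dimensions $p$ and $s$. Let $M$ bound the sup norms of $S_2$, $dd^cS_2$ and $\alpha_2\wedge S_2$. For $0<r\le\frac12$,*
$$\Big|\int S_1\wedge(S_2-HS_2)\Big|\le C|\log r|^k\big(\|\mathbf S_1^\flat\|\|\mathbf S_2\|+\|\mathbf S_1\|\|\mathbf S_2^\flat\|\big)+CrM\|\mathbf S_1\|.$$

*Proof.* Pull $\mathbf S_i$ back from the $i$-th factor of $Y$. Then $\mathbf S=(u_1+u_2,R_1\wedge R_2,\alpha)$, with $\alpha=\alpha_1+\alpha_2$, is a weighted form of dimension $k$ on $Y$. Expanding the definition gives
$$\|\mathbf S^\flat\|\le C\big(\|\mathbf S_1^\flat\|\|\mathbf S_2\|+\|\mathbf S_1\|\|\mathbf S_2^\flat\|\big).$$

By the Künneth formula, $\int_Y\delta_\Delta\wedge S=\int_XHS_1\wedge HS_2=\int_XS_1\wedge HS_2$. So we must estimate $\int_YG\wedge dd^cS$. Put $P=dd^cS+2\alpha\wedge S$. Then $\pm dd^cS\le P$, and so
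$$\Big|\int_Y G\wedge dd^cS\Big|\le C\int_Y(1+|\log\rho|)\,\hat\kappa^{k-1}\wedge P.$$

On $\{\rho\ge r^2\}$ we have $\hat\kappa\le2\theta_r$ by (9). By Stokes' formula and Lemma 2(b) applied to $\mathbf S^\flat$, this region contributes at most
$$C|\log r|\int_Y\theta_r^{k-1}\wedge P=2C|\log r|\int_YS\wedge\alpha\wedge\theta_r^{k-1}\le C'|\log r|^k\|\mathbf S^\flat\|.$$

On $\{\rho<r^2\}$ we use $\hat\kappa\le C\rho^{-1}\kappa_Y$. In $P\wedge\kappa_Y^{k-1}$, the terms with one derivative on each $S_i$ vanish for reasons of bidegree. With $P_1=dd^cS_1+2\alpha_1\wedge S_1\ge0$, we get
$$P\wedge\kappa_Y^{k-1}\le CM\,\big(P_1\wedge\kappa^{p-1}+S_1\wedge\kappa^p\big)(x)\wedge\kappa^k(y).$$
By Stokes' formula, the measure in parentheses has mass at most $3\|\mathbf S_1\|$. Uniformly in $x$,
$$\int_{\rho(x,\cdot)<r^2}(1+|\log\rho|)\rho^{1-k}\kappa^k\le Cr^2|\log r|\le Cr.$$
Integrating first in $y$ gives the last term of the lemma. ∎

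## 5. The measure $m$ and exponential mixing

**Proposition 6.** *Almost surely, the measures $m^j_\omega$ converge to a probability measure $m_\omega$, and $(f_\omega)_*m_\omega=m_{\sigma\omega}$. For every $\mathbf S$ of dimension $p$ and every function $\varphi$,*
$$\big|T_{\sigma^n\omega}(\varphi\,\mathcal L^nS)-m_{\sigma^n\omega}(\varphi)\,T_\omega(S)\big|\preceq e^{-\gamma n/2}\|\varphi\|_{C^2}\|\mathbf S\|.\tag{10}$$

*Proof.* By linearity we may take $\varphi=e^v$ with $\|v\|_{C^2}\le1$. Put $a=\lceil n/2\rceil$, $b=n-a$ and $\omega'=\sigma^a\omega$. Over $\omega'$ consider
$$\mathbf S_1=\mathcal L^a\mathbf S,\qquad\mathbf S_2=\big(v\circ f^b_{\omega'},\ T^{b+n}_{\omega'},\ (f^b_{\omega'})^*\kappa\big).$$
We have $\int S_1\wedge S_2=\int\varphi\,\mathcal L^nS\wedge T^n_{\sigma^n\omega}$. By (7), and by (5) with $c=\kappa^p$, this differs from $T_{\sigma^n\omega}(\varphi\mathcal L^nS)$ by an error $\preceq e^{-\gamma n}\|\mathbf S\|$.

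By (6) and (7),
$$\|\mathbf S_1\|\preceq\|\mathbf S\|,\qquad\|\mathbf S_1^\flat\|\preceq e^{-\gamma n/2}\|\mathbf S\|.$$
By (1) and (3), for $0\le j\le s$,
$$\int\kappa^j\wedge(f^b_{\omega'})^*\kappa^{s-j}\wedge T^{b+n}_{\omega'}\preceq e^{b(\lambda_{k-j}-\lambda)}.$$
Only the terms with $j<s$ occur in $\|\mathbf S_2^\flat\|$. Hence
$$\|\mathbf S_2\|\preceq1,\qquad\|\mathbf S_2^\flat\|\preceq e^{-\gamma n/2},\qquad|HS_2|\le C\|\mathbf S_2\|\preceq1.$$

In Lemma 5 we can take $M=C\prod_{0\le i<2n}L(f_{\sigma^i\omega})^{2k+2}$. The tempered Oseledets theorem for a scalar cocycle gives $M\preceq e^{\chi n}$ for some constant $\chi>0$. Apply Lemma 5 with $r=\frac12e^{-(\chi+\gamma)n}$, and then apply (5) to $\int S_1\wedge HS_2$. We obtain
$$\big|T_{\sigma^n\omega}(\varphi\mathcal L^nS)-z_n(\omega)T_\omega(S)\big|\preceq e^{-\gamma n/2}\|\mathbf S\|,\tag{11}$$
where $z_n(\omega)=\pi_{\omega'}(HS_2)$ does not depend on $\mathbf S$.

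Take $\mathbf S=\mathbf R^j_\omega$. By (8), uniformly in $j\ge0$,
$$|m^{j+n}_{\sigma^n\omega}(\varphi)-z_n(\omega)|\preceq e^{-\gamma n/2}.$$
Replacing $\omega$ by $\sigma^{-n}\omega$ shows that $(m^j_\omega(\varphi))_j$ is a Cauchy sequence, so $m_\omega$ exists. Letting $j\to\infty$ then allows us to replace $z_n(\omega)$ by $m_{\sigma^n\omega}(\varphi)$ in (11). Invariance follows from $(f_\omega)_*m^j_\omega=m^{j+1}_{\sigma\omega}$. ∎

The family $m_\omega$ is a limit of measurable families, so it defines $m\in\mathcal M$.

**Proof of Theorem A(3).** By (M) and (8), we may apply (10) to the form $\psi R^j_\omega$. We have
$$T_{\sigma^n\omega}\big(\varphi\,\mathcal L^n(\psi R^j_\omega)\big)=m^j_\omega(\psi\cdot\varphi\circ f^n_\omega),\qquad T_\omega(\psi R^j_\omega)=m^j_\omega(\psi).$$
Let $j\to\infty$. The estimate extends from smooth to $C^2$ functions by density. ∎

## 6. A quadratic bound for the pressure

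Put $\eta=\gamma/3$. By (6), (7) and (10), we can fix a tempered $K$ such that (7) holds and, for all $n\ge0$ and all $\mathbf S$ of dimension $p$,
$$\|\mathcal L^n\mathbf S\|\le T_\omega(S)+K(\omega)e^{-\eta n}\|\mathbf S\|,\tag{12}$$
$$|T_{\sigma^n\omega}(\psi\,\mathcal L^nS)|\le K(\omega)e^{-\eta n}\|\mathbf S\|\qquad\text{if }\|\psi\|_{C^2}\le1\text{ and }m_{\sigma^n\omega}(\psi)=0.\tag{13}$$

Fix $K_0\ge1$, and let $\Omega_0=\{K\le K_0\}$. Fix an integer $N$ with $K_0e^{-\eta N}\le1/(10C_1)$. Let $(\varphi_\omega)$ be a measurable family of smooth functions such that
$$\|\varphi_\omega\|_{C^2}\le1,\qquad m_\omega(\varphi_\omega)=0,\qquad\varphi_\omega=0\ \text{ for }\omega\notin\Omega_0.\tag{14}$$
Write $\varphi_j=\varphi_{\sigma^j\omega}\circ f^j_\omega$. We first treat weights placed at well separated times.

**Lemma 7.** *Let $J\subset[0,n]$ be a set of integers with gaps at least $N$, such that $\sigma^j\omega\in\Omega_0$ for $j\in J$. Let $0\le t\le1$, and let $\mathbf S$ have dimension $p$. Then $\mathcal L^n\big(e^{t\sum_{j\in J}\varphi_j}S\big)$ underlies a weighted form of size $\preceq e^{Ct^2n}\|\mathbf S\|$.*

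*Proof.* If $J$ is empty, use (7). Otherwise write $J=\{j_1<\dots<j_l\}$, $\psi_i=\varphi_{\sigma^{j_i}\omega}$ and $T_i=T_{\sigma^{j_i}\omega}$. Define
$$\mathbf S_1=\mathcal L^{j_1}\mathbf S,\qquad\mathbf S_{i+1}=\mathcal L^{j_{i+1}-j_i}(e^{t\psi_i}\mathbf S_i),$$
$$Z_i=T_i(S_i),\qquad W_i=Z_i+5^{1-i}\|\mathbf S_1\|.$$
We have $Z_{i+1}=T_i(e^{t\psi_i}S_i)\ge Z_i/e$, so $W_i\le5W_{i+1}$. By (12) and the choice of $N$,
$$\|\mathbf S_{i+1}\|\le Z_{i+1}+\tfrac1{10}\|\mathbf S_i\|.$$
By induction, $\|\mathbf S_i\|\le2W_i$.

Next, expand
$$S_i=\mathcal L^{j_i-j_1}S_1+\sum_{q<i}\mathcal L^{j_i-j_q}\big((e^{t\psi_q}-1)S_q\big).$$
Here $\|e^{t\psi_q}-1\|_{C^2}\le Ct$, and $K_0e^{-\eta(j_i-j_q)}\le10^{q-i}$ for $q<i$. So (13) and (M) give
$$|T_i(\psi_iS_i)|\le K_010^{1-i}\|\mathbf S_1\|+Ct\sum_{q<i}10^{q-i}W_q\le(K_02^{1-i}+Ct)W_i,$$
where we used $W_q\le5^{i-q}W_i$. Since $e^{t\psi_i}\le1+t\psi_i+t^2$, it follows that
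$$W_{i+1}\le(1+Ct^2+K_02^{1-i})W_i.$$
Thus $W_l\le e^{2K_0+Ct^2n}W_1$, and $W_1\preceq\|\mathbf S\|$ by (7). The required weighted form is $\mathcal L^{n-j_l}(e^{t\psi_l}\mathbf S_l)$. By (7), its size is at most $2K_0C_1W_l$. ∎

**Proposition 8.** *Let $\tau_0=\min(\gamma,1/N)$. There is a constant $C_2$, independent of the family (14), such that for $0\le\tau\le\tau_0$,*
$$\int_Xe^{\tau\sum_{0\le j<n}\varphi_j}\Big(\sum_{0\le j<n}\kappa_j\Big)^k\preceq e^{n(\lambda+C_2\tau^2)}.$$

*Proof.* There are $n^k$ monomials, so it suffices to treat $\kappa_{i_1}\wedge\dots\wedge\kappa_{i_k}$ with $0\le i_1\le\dots\le i_k<n$. Put $a=i_s$ and $b=i_{s+1}$.

Deleting the weights at times outside $[a,b)$ costs a factor at most $e^{\tau(n-b+a)}$. Split the times $j\in[a,b)$ with $\sigma^j\omega\in\Omega_0$ into $N$ sets $J$, according to their residue modulo $N$. By convexity,
$$e^{\tau\sum_{a\le j<b}\varphi_j}\le\frac1N\sum_Je^{N\tau\sum_{j\in J}\varphi_j}.$$
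Fix one $J$. We estimate the corresponding integral in three stages.

*Up to time $a$.* Let $R=(f^a_\omega)_*(\kappa_{i_1}\wedge\dots\wedge\kappa_{i_s})$. The weighted form $(0,R,0)$ has size
$$\int\kappa_{i_1}\wedge\dots\wedge\kappa_{i_{s-1}}\wedge\kappa_a^{p+1}\preceq e^{a\lambda'}.$$
This follows from (1), in which $\lambda_p$ now has coefficient zero.

*From $a$ to $b$.* Apply Lemma 7 over $\sigma^a\omega$ with $t=N\tau$, and use (3). It shows that
$$(f^b_\omega)_*\big(e^{N\tau\sum_{j\in J}\varphi_j}\,\kappa_{i_1}\wedge\dots\wedge\kappa_{i_s}\big)$$
underlies a weighted form of size $\preceq e^{a\lambda'+(b-a)\lambda+CN^2\tau^2n}$.

*After time $b$.* Wedge this weighted form with $\kappa$, push it forward to time $i_{s+2}$, wedge with $\kappa$ again, and continue until the dimension is zero. The final size is the integral we want. By (4), wedging does not increase the size. All the push-forwards take place in dimension less than $p$, so by Lemma 3(a) they cost $\preceq e^{(n-b)\lambda'}$ in total.

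Altogether, the monomial contributes
$$\preceq\exp\big((\tau+\lambda')(n-b+a)+\lambda(b-a)+CN^2\tau^2n\big).$$
Since $\tau+\lambda'\le\lambda$, the proposition holds with $C_2=CN^2$. ∎

**Proof of Theorem A(2), and of the bound $h(\nu)\le\lambda$.** Let $d_n(x,y)=\max_{0\le j<n}\operatorname{dist}(f^j_\omega x,f^j_\omega y)$. Let $\Pi_n(\omega,\varepsilon)$ be the supremum of $\sum_{x\in E}e^{\tau\sum_{j<n}\varphi_j(x)}$ over the sets $E$ that are $\varepsilon$-separated for $d_n$. The variational principle for random maps [Bo, Ki] gives, for every $\nu\in\mathcal M$,
$$h(\nu)+\tau\int\nu_\omega(\varphi_\omega)\,d\mathbb P\le\lim_{\varepsilon\to0}\limsup_{n\to\infty}\frac1n\int\log\Pi_n(\omega,\varepsilon)\,d\mathbb P.$$

We bound $\Pi_n$ by Gromov's argument. The graph $\{(f^j_\omega y)_{0\le j<n}:y\in X\}$ is a closed $k$-dimensional submanifold of $X^n$. Apply Lelong's lower bound for volume in a product of charts centered at a point of the graph. The constant in that bound does not depend on the ambient dimension. So every $d_n$-ball of radius $\varepsilon/2$ has mass at least $c(\varepsilon)>0$ for the measure $(\sum_{j<n}\kappa_j)^k$, uniformly in $n$ and $\omega$.

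The balls centered at the points of $E$ are disjoint, and $\sum_{j<n}\varphi_j$ varies by at most $n\varepsilon$ on each. Hence
$$\Pi_n(\omega,\varepsilon)\le c(\varepsilon)^{-1}e^{n\varepsilon}\int e^{\tau\sum_{j<n}\varphi_j}\Big(\sum_{j<n}\kappa_j\Big)^k.$$
In particular, for fixed $\varepsilon$, the function $\frac1n\log\Pi_n$ is at most a constant plus the Birkhoff average of $2k\log L(f_\omega)$. These averages are uniformly integrable, so the reverse Fatou lemma applies. With Proposition 8 it gives
$$h(\nu)+\tau\int\nu_\omega(\varphi_\omega)\,d\mathbb P\le\lambda+C_2\tau^2\qquad(0\le\tau\le\tau_0).\tag{15}$$
Taking $\tau=0$ shows that $\delta:=\lambda-h(\nu)$ lies in $[0,\lambda]$.

Choose $\psi_\omega$ measurably, from a countable dense set of smooth functions in the unit ball of $C^2$, so that $(\nu_\omega-m_\omega)(\psi_\omega)\ge\frac12\|\nu_\omega-m_\omega\|_{-2}$. The family $\varphi_\omega=\frac12\mathbf 1_{\Omega_0}(\omega)(\psi_\omega-m_\omega(\psi_\omega))$ satisfies (14). So (15) gives
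$$\frac14\int_{\Omega_0}\|\nu_\omega-m_\omega\|_{-2}\,d\mathbb P\le\frac\delta\tau+C_2\tau\qquad(0<\tau\le\tau_0).$$
Take $\tau=\tau_0\sqrt{\delta/\lambda}$ if $\delta>0$, and let $\tau\to0$ if $\delta=0$. Since $\mathbb P(\Omega_0)\to1$ as $K_0\to\infty$, part 2 follows. ∎

In particular, $h(\nu)=\lambda$ forces $\nu=m$. To complete part 1 it remains to prove that $h(m)\ge\lambda$.

## 7. The entropy of $m$

**Lemma 9.** *If $\alpha$ is a closed positive $(1,1)$-form and $dd^cu\ge-\alpha$, then*
$$m_\omega(e^u)\preceq e^{-n\lambda}\int e^u(\kappa+\kappa_n+\alpha)^k.$$

*Proof.* Let $\mathbf S'=(u,(\kappa_n+\alpha)^p,\alpha)$, which has dimension $s$. Apply (7) over $\sigma^n\omega$ to $\mathcal L^n(u,R^j_\omega,\alpha)$. Uniformly in $j$,
$$m^j_\omega(e^u)=T_{\sigma^n\omega}\big(\mathcal L^n(e^uR^j_\omega)\big)\preceq e^{-n\lambda}\int S'\wedge R^j_\omega.$$

The inverse system has exponents $\lambda_{k-q}$, so it satisfies (H) with $s$ in place of $p$. By Proposition 4 it has a Green current $T^-_\omega$ of mass at least $C^{-1}$, which is a limit of positive multiples of $\kappa_{-j}^s$. The forms $R^j_\omega$ are also positive multiples of $\kappa_{-j}^s$, and by (8) their masses are at most $K(\omega)$. Therefore
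$$\limsup_j\int S'\wedge R^j_\omega\le CK(\omega)\,T^-_\omega(S')\preceq\|\mathbf S'\|,$$
by (7) for the inverse system. Finally, $\|\mathbf S'\|\le\int e^u(\kappa+\kappa_n+\alpha)^k$. ∎

We apply this to a weight concentrated near one orbit. The resulting estimate plays the role of Yomdin's local volume bound.

Fix $x\in X$ and $r>0$, and put $w=\log(1+r^{-2}\rho(x,\cdot))$. On $X\setminus\{x\}$, with $\rho=\rho(x,\cdot)$,
$$dd^cw=\frac{r^2dd^c\rho+\rho^2dd^c\log\rho}{(\rho+r^2)^2}.$$
We have $dd^c\log\rho\ge-B\kappa$. Since $dd^c\rho$ is positive definite at $x$, we also have $dd^c\rho\ge(c_0-C\rho)\kappa$ for a uniform $c_0>0$. Hence there is a constant $B'$, independent of $x$ and $r$, such that
$$B'\kappa+dd^cw\ge(1+c_0r^{-2}e^{-2w})\,\kappa\quad\text{on }X.\tag{16}$$

Now let $N\ge1$ be an arbitrary integer, and let $x\in X$. For $j,n\ge0$ define
$$L_j=L(f^N_{\sigma^{jN}\omega}),\qquad b_j=\log(L_jL_{j+1})\ge1,$$
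$$w_j(y)=\log\big(1+L_j^2\,\rho(f^{jN}_\omega x,f^{jN}_\omega y)\big),\qquad\theta_j=B'\kappa_{jN}+dd^cw_j,$$
$$u_n=-2k\sum_{j<n}w_j,\qquad\Theta_n=\sum_{j\le n}\theta_j,\qquad I_n=\int e^{u_n}\Theta_n^k.$$
By (16),
$$\kappa_{jN}\le\theta_j,\qquad L_j^2\kappa_{jN}\le Ce^{2w_j}\theta_j.\tag{17}$$
Both $dd^cu_n$ and $dd^cu_{n+1}$ are at least $-2k\Theta_n$.

The map $f^N_{\sigma^{nN}\omega}$ is $L_n$-bi-Lipschitz. This gives $\|w_{n+1}-w_n\|_\infty\le Cb_n$, and
$$\Theta_{n+1}\le2\Theta_n+B'L_n^2\kappa_{nN}+dd^c(w_{n+1}-w_n).$$
Apply Lemma 2(b) to the weighted form $(u_{n+1},1,2k\Theta_n)$. Then use (17) and $w_n\ge0$:
$$I_{n+1}\le\int e^{u_{n+1}}\big(Cb_n\Theta_n+B'L_n^2\kappa_{nN}\big)^k\le(C'b_n)^k\int e^{u_{n+1}+2kw_n}\Theta_n^k=(C'b_n)^kI_n.$$
Also $I_0=B'^k\int\kappa^k$. So Lemma 9, with $nN$ in place of $n$ and $\alpha=2k\Theta_n$, gives
$$m_\omega(e^{u_n})\preceq e^{-nN\lambda}\prod_{j<n}(Cb_j)^k.\tag{18}$$
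This is uniform in $x$, and $C$ does not depend on $N$.

For each $i\ge1$ fix a Borel partition $\xi_i$ of $X$ into at most $C2^{2ki}$ sets of diameter at most $2^{-i}$. Put $\xi_\omega=\xi_{i(\omega)}$, where $i(\omega)=\lceil\log_2L(f^N_\omega)\rceil$. Since $i(\omega)$ is integrable, this defines a countable partition of $\Omega\times X$ with finite entropy. Let
$$\xi^n_\omega=\bigvee_{0\le j<n}(f^{jN}_\omega)^{-1}\xi_{\sigma^{jN}\omega}.$$

On the atom of $\xi^n_\omega$ containing $x$ we have $w_j\le C$ for all $j<n$, so $u_n\ge-2kCn$ there. Hence the $m_\omega$-measure of every atom satisfies the bound (18), with a larger $C$. By Fatou's lemma, Birkhoff's theorem for $\sigma^N$, and Jensen's inequality,
$$\begin{aligned}Nh(m)&\ge\lim_n\frac1n\int H_{m_\omega}(\xi^n_\omega)\,d\mathbb P\ \ge\ N\lambda-k\int\log(Cb_0)\,d\mathbb P\\&\ge N\lambda-k\log\Big(2CN\int\log L(f_\omega)\,d\mathbb P\Big).\end{aligned}$$
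Here $H_{m_\omega}$ denotes Shannon entropy. Dividing by $N$ and letting $N\to\infty$ gives $h(m)\ge\lambda$. This completes the proof of Theorem A(1). ∎

## 8. Mixing and the K-property

**Proof of Theorem A(4).** Let $\mathcal B$ be the $\sigma$-algebra of the base. Consider $\Phi=a(\omega)\varphi(x)$ and $\Psi=b(\omega)\psi(x)$, with $a,b$ bounded and measurable and $\varphi,\psi$ smooth. Part 3 and dominated convergence give
$$\int(\Phi\circ F^n)\,\Psi\,dm-\int\big(\mathbb E(\Phi|\mathcal B)\circ\sigma^n\big)\,\mathbb E(\Psi|\mathcal B)\,d\mathbb P\longrightarrow0.$$
Such products span a dense subspace of $L^2(m)$. So $m$ is ergodic, and it is mixing if $\sigma$ is.

Let $\mathcal G\supset\mathcal B$ be a factor with zero entropy relative to $\mathcal B$. Realize it by a factor map $\pi:\Omega\times X\to\Omega'$ onto a standard invertible system, which is ergodic. We use $\Omega'$ as a new base, with $f_{\omega'}=f_\omega$ when $\omega'$ lies over $\omega$. The exponents $\lambda_q$ are unchanged. By the formula in part 1, the measure of maximal fiber entropy over $\Omega'$ has fiber measures $m_\omega$.

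Let $\nu$ be the image of $m$ under $(\omega,x)\mapsto(\pi(\omega,x),x)$. By the Abramov–Rokhlin addition formula, the fiber entropy of $\nu$ over $\Omega'$ is $h(m)$ minus the entropy of $\mathcal G$ relative to $\mathcal B$. So it equals $\lambda$. Uniqueness over $\Omega'$ now gives $\nu_{\omega'}=m_\omega$. Therefore $\mathbb E(\Phi|\mathcal G)=\mathbb E(\Phi|\mathcal B)$ for all the products $\Phi$ above, and so $\mathcal G=\mathcal B$.

Finally, let $\mathcal P$ be the Pinsker algebra of $(F,m)$. The factor $\mathcal P\vee\mathcal B$ has zero entropy relative to $\mathcal B$, so $\mathcal P\subset\mathcal B$. If $\sigma$ is a K-system, then $\mathcal P$ is trivial. ∎
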